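\documentclass[aps,preprint,amssymb,amsmath]{revtex4}

\begin{document}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\amax}{\alpha_{\max}}

\title{Hopping diffusion in an ageing glass: growth of heterogeneity and its sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Simulations of a model metallic glass showed that the maximal non-Gaussianity $\amax$ grows during ageing while the diffusivity $D$ falls, and that both can be fitted with one decay constant. We prove stronger forms of these findings for hopping in which the motion following a jump does not depend on age. This class contains ageing continuous time random walks as well as annealing defects. For uncorrelated jump directions, a falling $D$ broadens the whole distribution of the number of jumps, in convex order, at every mean square displacement. If $\ln D$ is convex in the age, $1+\amax$ grows at most by the factor by which $D$ falls. Both the lower and the upper bound are optimal. Furthermore, $\amax$ approaches its inherent value with the same time law as $D$, exponential or not, and with an explicit amplitude. The results on $\amax$ extend to correlated directions under a convexity condition on the relaxed state. Defect annealing by itself does not fix even the sign of the effect.
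\end{abstract}

\maketitle

\section{Introduction}

Atoms in a glass vibrate in cages formed by their neighbours and advance by rare jumps. In metallic glasses these jumps are collective, and their frequency decreases as a quenched sample relaxes \cite{RMP}. The mobility is shared very unevenly among the atoms. The usual measure of this dynamic heterogeneity is the non-Gaussianity $\alpha_2$ of the displacements \cite{rahman}, which passes through a maximum $\amax$ as a function of time.

Schober \cite{schober} followed the diffusivity and the heterogeneity of a binary Lennard-Jones glass as functions of the age $a$. The first fell and the second rose. For both components the data could be fitted by
\begin{equation}
D(a)=D_\infty+D_1e^{-\gamma a},\qquad
\amax(a)=\amax^\infty-\alpha_1e^{-\gamma a}
\label{fit}
\end{equation}
with a common $\gamma$. He attributed this to the annealing of defects and concluded that heterogeneity is inherent to the relaxed state. The second law was adopted by analogy with the first. The sign and size of $\alpha_1$ came from the fit.

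Later simulations support the trend. The tails of the displacement distribution become more prominent with age, even at equal overall relaxation \cite{castillo}, and a rise of $\alpha_2$ was recently seen in amorphous Ge$_2$Sb$_2$Te$_5$ \cite{petroni}. Warren and Rottler \cite{warren} resolved the single jumps in the Lennard-Jones mixture. They found that only the time to the first jump ages. The later waiting times and the jump lengths do not, and successive jumps are nearly uncorrelated. Age independent jump statistics were also found in silica \cite{vollmayr}. In a numerical random walk built on these observations, older samples had a sharper central peak and wider tails at equal mean square displacement, and Warren and Rottler explained this qualitatively. Theirs is the work closest to ours.

On the theoretical side, propagators are known for trap models \cite{monthus} and for ageing continuous time random walks (CTRW) \cite{barkai}, where power law waiting times split the walkers into mobile and immobile populations \cite{schulz}. Renewal processes with decreasing failure rate are known to slow down monotonically \cite{brown}. For a fluctuating diffusivity, $\alpha_2$ has been expressed through the diffusivity correlation function \cite{uneyama}. In the material time description \cite{narayanaswamy}, ageing only slows a clock, which would leave $\amax$ constant. Recent simulations \cite{amari} and experiments on metallic glasses \cite{bohmer26} show that one clock is not sufficient for the microscopic dynamics. To our knowledge no general relation between the changes of $D$ and of $\amax$ has been derived.

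In this paper we first obtain exact expressions for the heterogeneity of an ageing hopping process. We then prove, under the conditions stated below, that for any two ages $a<b$
\begin{equation}
1\le\frac{1+\amax(b)}{1+\amax(a)}\le\frac{D(a)}{D(b)},
\label{main}
\end{equation}
and that neither side can be improved. The left side is one case of an ordering of the entire jump statistics. Finally we derive the common decay law and calculate the amplitude $\alpha_1$.

\section{Model details}

We follow one atom of a given species during a window $(a,a+t]$, long compared with a vibration period. Its displacement is written as
\begin{equation}
\Delta{\bf r}={\bf v}+\sum_i{\bf r}_i .
\end{equation}
The cage displacement ${\bf v}$ is isotropic and independent of the jumps, and its distribution depends neither on $a$ nor on $t$. We put $u=\av{v^2}>0$ and $Q_0=\frac35\av{v^4}$. Brackets denote ensemble averages.

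The vector ${\bf r}_i$ is the sum of the $N_i$ jumps made in the window through ``channel'' $i$, and $N=\sum_iN_i$. The channels are $n$ independent copies of an isotropic jump process or, for $n=\infty$, a Poisson family of isotropic jump processes. For $n=1$ the channel is the whole jump history of the atom, and the decomposition is no restriction. For $n=\infty$ one may think of one channel per defect. A channel need not be a Markov or a renewal process. We assume that no two jumps of the atom coincide and that the averages used are finite and continuous in their time arguments.

The mean total jump rate at age $s$ is $h(s)$. It is positive, continuously differentiable and non-increasing, with $\int^\infty h\,ds=\infty$. Given a jump at time $s$, let $N^+(s,\tau)$ be the number of its successors, i.e.\ of further jumps in the same channel during $(s,s+\tau]$. Each result will state which of the following conditions it uses.

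\begin{itemize}
\item[(H1)] The jump vectors ${\bf J}$ are identically distributed, isotropic, and independent of each other and of the jump times. We write $\ell^2=\av{J^2}$ and $q=\frac35\av{J^4}$.
\item[(H2)] Given a jump at time $s$, the statistics of this jump and of the subsequent motion in its channel do not depend on $s$.
\item[(H2$'$)] For all $\tau$ and $j$, the probability that $N^+(s,\tau)\ge j$ does not decrease with $s$.
\end{itemize}

Condition (H2$'$) is weaker than (H2). Under (H1) the mean square displacement is $u+\ell^2m$, where $m=\av N=\int_a^{a+t}h\,ds$. Hence $D(s)=\ell^2h(s)/6$.

The ordinary CTRW satisfies (H1) and (H2) with $n=1$, whatever the distributions of the first and of the later waiting times. This includes the mean field trap model and the walk which reproduces the molecular dynamics in Ref.~\cite{warren}. A Poisson process with falling rate, proposed as an alternative to renewal ageing \cite{boettcher}, has $n=\infty$ and $N^+=0$.

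The picture of Ref.~\cite{schober} can be represented by a Poisson family with two kinds of channels, stationary inherent ones and quenched defects, each obeying (H2). The distribution of $N^+$ is then a mixture in which the inherent part gains weight with age. Condition (H2$'$) holds if defect jumps have stochastically fewer successors than inherent ones.

As a solvable example we use a switching model with (H1) and Gaussian ${\bf v}$ and ${\bf J}$. An open channel triggers jumps at the Poisson rate $\nu$ and a closed one triggers none. The rates of opening and closing add up to $\gamma$. For $n=\infty$, open channels appear at a constant rate and disappear at the rate $\gamma$. The mean number of open channels is
\begin{equation}
c(s)=c_\infty+(c_0-c_\infty)e^{-\gamma s},\qquad c_0>c_\infty>0 .
\end{equation}
Since $h=\nu c$, the diffusivity obeys Eq.~\ref{fit} exactly. A channel in which a jump occurs is open, so (H2) holds.

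\section{Dynamic heterogeneity}

With $M=\av{\Delta r^2}$ and $Q=\frac35\av{\Delta r^4}$, the non-Gaussianity is
\begin{equation}
\alpha_2(a,t)=Q/M^2-1,\qquad \amax(a)=\sup_t\alpha_2(a,t).
\end{equation}
Independent isotropic vectors satisfy $\av{|{\bf p}+{\bf p}'|^4}=\av{p^4}+\av{p'^4}+\frac{10}3\av{p^2}\av{p'^2}$. Therefore both $M$ and $Q-M^2$ are additive over the cage and the channels. This gives
\begin{equation}
M=u+x,\qquad Q=Q_0+y+\theta x^2,\qquad \theta=1-1/n,
\label{MQ}
\end{equation}
where
\begin{equation}
x=\Big\langle\sum_ir_i^2\Big\rangle,\qquad
y=\Big\langle\sum_i\big(2ur_i^2+\tfrac35r_i^4\big)\Big\rangle .
\end{equation}
For $n=\infty$ this is the usual cumulant formula for a Poisson sum.

Such sums can be evaluated jump by jump. Let $\phi$ be any function with $\phi(0)=0$. For each jump ${\bf J}$ in the window, let ${\bf L}$ be the sum of the later jumps of the same channel in the window. The differences $\phi({\bf J}+{\bf L})-\phi({\bf L})$ of one channel add up to $\phi({\bf r}_i)$. Averaging with Campbell's formula \cite{daley} yields
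\begin{equation}
\Big\langle\sum_i\phi({\bf r}_i)\Big\rangle
=\int_a^{a+t}h(s)\,\av{\phi({\bf J}+{\bf L})-\phi({\bf L})}_s\,ds ,
\label{campbell}
\end{equation}
where $\av{\dots}_s$ is conditional on a jump at $s$. Applied to the jump numbers, the same argument gives a relation of the Palm-Khinchin type \cite{daley}: for $f(0)=0$,
\begin{equation}
\Phi_f\equiv\Big\langle\sum_if(N_i)\Big\rangle
=\int_a^{a+t}h(s)\,\psi_f(s,a+t-s)\,ds,
\label{counts}
\end{equation}
with $\psi_f(s,\tau)=\av{f(N^+(s,\tau)+1)-f(N^+(s,\tau))}$.

Under (H2) the conditional average in Eq.~\ref{campbell} depends only on the remaining time $\tau=a+t-s$. We denote its values for $x$ and $y$ by $\mu(\tau)$ and $\mu(\tau)R(\tau)$, so that
\begin{equation}
x=\int_0^th(a+t-\tau)\,\mu(\tau)\,d\tau,\qquad
y=\int_0^th(a+t-\tau)\,\mu(\tau)R(\tau)\,d\tau .
\label{conv}
\end{equation}
If $h\to h_\infty>0$, there is a relaxed state with $dx_\infty=h_\infty\mu\,d\tau$ and $R=dy_\infty/dx_\infty$. For given $n$, the second and fourth moments of the relaxed state and the ratio $h(s)/h_\infty$ thus determine $\alpha_2$ at all ages.

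For correlated jump directions we replace (H1) by the following condition.
\begin{itemize}
\item[(H3)] The mean square displacement increases with $t$ without bound, with $\mu>0$ and $\partial_tx>0$, and $R(\tau)$ is non-decreasing.
\end{itemize}
The last part says that $y_\infty$ is a convex function of $x_\infty$, which can be checked in the relaxed state without identifying jumps. In this case we define $D(s)=h(s)\mu(\infty)/6$, the diffusivity which the rate $h(s)$ would produce if it were held fixed. Only ratios of $D$, i.e.\ of $h$, will enter. Conditions (H1) and (H2) imply (H3), because they give
\begin{equation}
\mu=\ell^2,\qquad R(\tau)=2u+q/\ell^2+2\ell^2\av{N^+(\tau)} .
\label{R}
\end{equation}

Under (H1) alone there is an exact criterion for the growth of heterogeneity. Averaging first at fixed $N$ we find
\begin{equation}
M^2\alpha_2=Q_0-u^2+(q-\ell^4)m+\ell^4\,{\rm Var}\,N .
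\label{var}
\end{equation}
Let $h_2(s,s')$ be the pair density of jump times, taken to be continuous. Then $\av{N(N-1)}$ is twice its integral over $a<s<s'<a+t$. If $a$ advances by $da$ at fixed $m$, the end of the window advances by $h(a)\,da/h(a+t)$. Therefore
\begin{equation}
\Big(\frac{\partial\alpha_2}{\partial a}\Big)_M
=\frac{2\ell^4h(a)}{M^2}\int_a^{a+t}
\left[\frac{h_2(s,a+t)}{h(a+t)}-\frac{h_2(a,s)}{h(a)}\right]ds .
\label{criterion}
\end{equation}
Heterogeneity grows if and only if a jump at the end of the window is preceded, on average, by more jumps than follow one at its beginning. The derivative vanishes if the dynamics is stationary and reversible in a material time, as proposed in Ref.~\cite{bohmer24}.

\section{Ageing}

We compare two ages $a<b$ at equal mean square displacement. The first result concerns the whole distribution of $N$.

{\em Under {\rm(H1)} and {\rm(H2$'$)}, every convex function $f$ satisfies}
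\begin{equation}
\av{f(N)}_a\le\av{f(N)}_b\qquad\mbox{\em at equal }M .
\label{convex}
\end{equation}

A convex function on the non-negative integers is an affine function plus a non-negative combination of the functions $\max(N-j,0)$, $j\ge1$. As the means are equal, it suffices to treat convex $f$ with $f(0)=0$ and bounded increments.

Label the instants $s$ of the first window by $\xi=\int_a^sh$, which runs from $0$ to $m$, and write $s=s_a(\xi)$. Define $s_b(\xi)$ in the same way. Then $s_b(\xi)\ge s_a(\xi)$. The time remaining until the end of the window is
\begin{equation}
\tau_a(\xi)=\int_\xi^m\frac{d\xi'}{h(s_a(\xi'))}\le\tau_b(\xi),
\label{remain}
\end{equation}
because $h$ is non-increasing. Eq.~\ref{counts} becomes
\begin{equation}
\Phi_f(a)=\int_0^m\psi_f\big(s_a(\xi),\tau_a(\xi)\big)\,d\xi .
\end{equation}
The increments of $f$ are non-decreasing. Hence $\psi_f$ is non-decreasing in $\tau$, since $N^+$ is, and in $s$, by (H2$'$). It follows that $\Phi_f(a)\le\Phi_f(b)$.

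The passage from the channels to their sum is standard \cite{shaked}. For finite $n$ we replace the channels of age $a$ by those of age $b$ one at a time. If the others contribute $N'$ jumps, the inequality just proved applies to the convex function $j\mapsto f(N'+j)-f(N')$. For $n=\infty$, the numbers of channels with $j\ge1$ jumps are independent Poisson variables with means $\lambda_j$, and $\Phi_f=\sum_j\lambda_jf(j)$. Along the linear interpolation from $\lambda_j^a$ to $\lambda_j^b$, the derivative of $\av{f(N)}$ is
\begin{equation}
\sum_j(\lambda_j^b-\lambda_j^a)\,\av{f(N+j)-f(N)} .
\end{equation}
It is non-negative for the same reason. This proves Eq.~\ref{convex}.

Taking $f=N^2$ and using Eq.~\ref{var}, we see that $\alpha_2$ is non-decreasing with age at every $M$. So is its supremum, which proves the left side of Eq.~\ref{main}. The heterogeneity at any finite age is therefore a lower bound on the inherent one.

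Other choices of $f$ give more. The indicator of $N=0$ is convex, so the fraction of atoms still in their first cage cannot decrease with age at equal $M$. Neither can any even moment of the displacement. Indeed, for one Cartesian component $X$, the operation $P(X)\mapsto\av{P(X+J_X)}-P(X)$ preserves the even polynomials with non-negative coefficients. Applying it twice shows that the even moments at fixed $N$ are convex in $N$. This is a precise form of the stronger peak and wider tails seen in Ref.~\cite{warren}, valid for all waiting time distributions with falling $h$.

The self intermediate scattering function is $F_s=\hat v\av{\hat J^N}$, where $\hat v$ and $\hat J$ are the characteristic functions of ${\bf v}$ and ${\bf J}$. At wave numbers where both are non-negative, $F_s$ decreases with $t$ and obeys Eq.~\ref{convex}. An older glass thus needs at least as large a mean square displacement to reach a given value of $F_s$. This is the growing decoupling of diffusion and relaxation suggested in Ref.~\cite{schober}.

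We turn to the size of the effect, now allowing correlated directions. Let $y_a(x)$ and $Q_a(x)$ denote $y$ and $Q$ as functions of $x$ at age $a$, and put $\rho=D(a)/D(b)$.

{\em Under {\rm(H2)} and {\rm(H3)},}
\begin{equation}
y_a(x)\le y_b(x)\le y_a(\rho x)/\rho
\label{sandwich}
\end{equation}
{\em for all $x$, and}
\begin{equation}
\amax(a)+\frac1n\;\le\;\amax(b)+\frac1n\;\le\;\rho\Big[\amax(a)+\frac1n\Big],
\label{bounds}
\end{equation}
{\em where the two upper bounds require in addition that $\ln h$ is convex.}

The additional condition holds for Eq.~\ref{fit}. More generally it holds for any positive combination of a constant, decaying exponentials, stretched exponentials and inverse powers.

For the proof put $g(\tau)=-h'(a+t-\tau)\ge0$. From Eq.~\ref{conv},
\begin{equation}
\partial_ax=-\int_0^tg\mu\,d\tau,\qquad
\partial_tx=h(a)\mu(t)-\int_0^tg\mu\,d\tau ,
\end{equation}
and the same holds for $y$ with $\mu R$ in place of $\mu$. The slope $\Lambda=y_a'(x)=\partial_ty/\partial_tx$ therefore satisfies
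\begin{equation}
[\Lambda-R(t)]\,\partial_tx=\int_0^tg\mu\,[R(t)-R(\tau)]\,d\tau\ge0 .
\end{equation}
Thus $\Lambda\ge R(t)\ge R(\tau)$ for $\tau\le t$, and
\begin{equation}
\Big(\frac{\partial y}{\partial a}\Big)_x=\partial_ay-\Lambda\,\partial_ax
=\int_0^tg\mu\,[\Lambda-R(\tau)]\,d\tau\ge0 .
\label{dy}
\end{equation}
With Eq.~\ref{MQ} this proves both lower bounds.

If $\ln h$ is convex, then $g(\tau)\le\kappa\,h(a+t-\tau)$ with $\kappa=-h'(a)/h(a)$. The square bracket in Eq.~\ref{dy} is non-negative, so
\begin{equation}
(\partial y/\partial a)_x\le\kappa\,(\Lambda x-y).
\end{equation}
Now let $x$ vary with age in proportion to $h(a)$, so that $dx/da=-\kappa x$. Along this path
\begin{equation}
\frac{d}{da}\,\frac yh=\frac1h\Big[\Big(\frac{\partial y}{\partial a}\Big)_x-\kappa\Lambda x+\kappa y\Big]\le0 .
\end{equation}
Integration from $a$ to $b$ gives the upper bound in Eq.~\ref{sandwich}. Inserting it into Eq.~\ref{MQ} we get
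\begin{equation}
Q_b(x)\le(1-1/\rho)\,Q_0+Q_a(\rho x)/\rho-\theta(\rho-1)x^2 .
\end{equation}
We use $Q_a(x')\le[1+\amax(a)](u+x')^2$ at $x'=0$ and at $x'=\rho x$, together with
\begin{equation}
(1-1/\rho)u^2+(u+\rho x)^2/\rho=(u+x)^2+(\rho-1)x^2 .
\end{equation}
The non-Gaussianity at age $b$ and mean square displacement $M$ then obeys
\begin{equation}
\alpha_2\le\amax(a)+(\rho-1)\Big[\amax(a)+\frac1n\Big]\Big(1-\frac uM\Big)^2 .
\label{refined}
\end{equation}
The square bracket is non-negative, as follows from $Q\ge\theta x^2$ for $x\to\infty$. Replacing the last factor by one completes the proof of Eq.~\ref{bounds}. Adding $\theta\le\rho\theta$ gives the right side of Eq.~\ref{main}, which no longer contains $n$.

The two sides of Eq.~\ref{sandwich} have a simple meaning. The left one would result if all channels were slowed uniformly. The right one would result if a fraction $1-1/\rho$ of them froze and the rest were unaffected.

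{\em For every $n$ and every $\rho>1$, both bounds in Eqs.~\ref{main} and \ref{bounds} are approached arbitrarily closely by the switching model.}

Let $S$ be the open time in the window, summed over the channels. At fixed $S$, $N$ is a Poisson variable with mean $\nu S$. Eq.~\ref{var} gives
\begin{equation}
\alpha_2=\frac{\ell^2x+\ell^4\nu^2\,{\rm Var}\,S}{(u+x)^2},\qquad x=\ell^2\nu\av S .
\label{switch}
\end{equation}
The numbers of open channels at times $s$ and $s+\tau$ have the covariance $c(s)[1-c(s)/n]e^{-\gamma\tau}$. With $E(t)=(1-e^{-\gamma t})/\gamma$,
\begin{equation}
{\rm Var}\,S=2\int_a^{a+t}c(s)\Big[1-\frac{c(s)}n\Big]E(a+t-s)\,ds\le2\av SE(t).
\label{varS}
\end{equation}
We have $E(t)\le1/\gamma$. We also have $E(t)\le\av S/c(a)$, because $c(a+\tau)\ge c(a)e^{-\gamma\tau}$. Since the maximum of $x/(u+x)^2$ is $1/(4u)$,
\begin{equation}
0\le\amax(a)-\frac{\ell^2}{4u}\le\min\Big\{\frac{\nu\ell^2}{2\gamma u},\,\frac2{c(a)}\Big\}.
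\label{example}
\end{equation}
Choose $b$ such that $c(b)=c(a)/\rho$. For $\nu\to0$, $\amax$ tends to $\ell^2/(4u)$ at both ages, so the lower bounds are sharp.

For the upper bounds, let $\nu\to\infty$ at fixed $t$. Then $\alpha_2(b,t)\to{\rm Var}\,S/\av S^2$. By Eq.~\ref{varS} this ratio tends to $2/c(b)-1/n$ if first $c_\infty\to0$, at fixed $c(a)$ and $c(b)$, and then $t\to\infty$. The parameters can therefore be chosen such that $\amax(b)\ge2\rho/c(a)-2$, whereas $\amax(a)\le2/c(a)+\ell^2/(4u)$. For $c(a)\to0$ the ratios in Eqs.~\ref{main} and \ref{bounds} tend to $\rho$.

Next we consider the approach to the relaxed state. Let $h_\infty>0$ and $\delta(a)=D(a)/D_\infty-1>0$. Suppose that, for each $\tau$,
\begin{equation}
\delta(a+\tau)/\delta(a)\to e^{-\gamma\tau}\qquad(a\to\infty)
\label{tail}
\end{equation}
with some $\gamma\ge0$. This covers Eq.~\ref{fit} and, with $\gamma=0$, stretched exponentials and power laws. Suppose also that the relaxed curve $\alpha_2^\infty(t)$ has its maximum at $0<t^*<\infty$, with a smaller supremum outside any neighbourhood of $t^*$. Stars denote relaxed values at $t^*$.

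{\em Under {\rm(H2)} and {\rm(H3)},}
\begin{equation}
\amax(a)=\amax^\infty-\Gamma\,\delta(a)+o(\delta(a)),
\label{decay}
\end{equation}
{\em with}
\begin{equation}
\Gamma=\frac1{M^{*2}}\int_0^{t^*}e^{-\gamma(t^*-\tau)}\,[R(t^*)-R(\tau)]\,dx_\infty(\tau).
\label{Gamma}
\end{equation}

To see this, write Eq.~\ref{conv} as $x=x_\infty+\int_0^t\delta(a+t-\tau)\,dx_\infty(\tau)$, and likewise for $y$. The ratio in Eq.~\ref{tail} is monotonic in $\tau$ and so converges uniformly on bounded intervals. Expanding Eq.~\ref{MQ} we obtain, uniformly for bounded $t$,
\begin{equation}
\alpha_2(a,t)=\alpha_2^\infty(t)-\Gamma(t)\,\delta(a)+o(\delta(a)),
\label{expand}
\end{equation}
with the continuous function
\begin{equation}
\Gamma(t)=\frac1{M_\infty(t)^2}\int_0^te^{-\gamma(t-\tau)}
\Big[\frac{2Q_\infty(t)}{M_\infty(t)}-2\theta x_\infty(t)-R(\tau)\Big]dx_\infty(\tau).
\end{equation}
At the maximum $dQ/dM=2Q/M$, that is
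\begin{equation}
R(t^*)+2\theta x^*=2Q^*/M^* .
\label{tangent}
\end{equation}
Hence $\Gamma(t^*)=\Gamma$, and the choice $t=t^*$ gives $\amax(a)\ge\amax^\infty-\Gamma\delta-o(\delta)$.

For the converse choose $t_a$ with $\alpha_2(a,t_a)\ge\amax(a)-\delta^2$. By the lower bound in Eq.~\ref{sandwich}, with $b\to\infty$, the relaxed non-Gaussianity at the same mean square displacement is at least as large. It therefore tends to $\amax^\infty$, which forces $x(a,t_a)\to x^*$. Since $x_\infty(t)\le x(a,t)\le[1+\delta(a)]x_\infty(t)$, we conclude that $t_a\to t^*$. Eq.~\ref{expand} now gives $\amax(a)\le\amax^\infty-\Gamma\delta+o(\delta)$, and Eq.~\ref{decay} is proved.

The amplitude $\Gamma$ is strictly positive unless $R$ is constant up to $t^*$. Under (H1) this exception means that jumps have no successors within $t^*$, see Eq.~\ref{R}. In all other cases $\amax$ and $D$ share their time law. In particular, the second law of Eq.~\ref{fit} follows asymptotically from the first, with $\alpha_1=\Gamma D_1/D_\infty$.

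For $\gamma=0$ the integral in Eq.~\ref{Gamma} equals $R(t^*)x^*-y^*$. With Eqs.~\ref{MQ} and \ref{tangent} this gives the closed form
\begin{equation}
\Gamma=(2w-1)\,\amax^\infty+(1-w)^2\alpha_{\rm vib}+w^2/n,\qquad w=1-u/M^*,
\end{equation}
where $\alpha_{\rm vib}=Q_0/u^2-1$ is the vibrational non-Gaussianity. For $\gamma>0$ this expression is an upper bound on $\Gamma$.

Collectivity links the two components of a binary glass. Let a jumping $A$ atom be accompanied on average by $z_{AB}$ atoms $B$, and a jumping $B$ atom by $z_{BA}$ atoms $A$. Counting in two ways the $AB$ pairs which jump together gives
\begin{equation}
X_Ah_A(s)\,z_{AB}=X_Bh_B(s)\,z_{BA},
\end{equation}
where $X_A$ and $X_B$ are the concentrations. If $z_{AB}$ and $z_{BA}$ are non-zero and independent of age, both components have the same $\delta(a)$. By Eq.~\ref{decay}, one time law then governs both diffusivities and both heterogeneities.

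The condition on the successors cannot simply be dropped. Let the inherent jumps form a stationary Poisson process, and add the switching model with $n=\infty$ and $c_\infty=0$. These are defects which anneal and are never recreated, and $D$ again obeys Eq.~\ref{fit} exactly. However, ${\rm Var}\,N=m+\nu^2{\rm Var}\,S$ exceeds $m$ at every finite age and equals $m$ in the relaxed state. By Eq.~\ref{var}, $\amax(a)>\amax^\infty$. The annealing law alone therefore does not imply a rise of heterogeneity.

Finally we compare with the published fits \cite{schober}, which give $\amax^\infty=6.2$ and $10.0$ and $\alpha_1=4.0$ and $5.1$ for the two components. Thus $1+\amax$ grows by factors of $2.25$ and $1.86$, while $D$ falls by about an order of magnitude. Both factors lie within Eq.~\ref{main}, and both are far from the value 1 required by a single material time. As those data are averages over finite ageing intervals, this is a consistency check only.

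\section{Summary}

We have related the ageing of heterogeneity to that of diffusivity for a class of hopping processes which includes continuous time random walks, trap models and annealing defects. An older glass needs more time to reach a given mean square displacement, so each jump has more time to acquire successors. For uncorrelated directions this broadens the distribution of the jump number in convex order. The non-Gaussianity, the higher moments, the immobile fraction and the decoupling of diffusion from relaxation are all non-decreasing with age.

If $\ln D$ is convex, $1+\amax$ can only rise and $D(1+\amax)$ can only fall. No better bounds in terms of the diffusivity ratio exist in this class. At late ages $\amax$ follows the time law of $D$, with an amplitude which can be calculated from the relaxed state, the number of channels and the decay constant.

The conditions on the cage and on the jumps have not been derived from an interatomic potential. For the Lennard-Jones mixture they are supported by the jump analysis of Ref.~\cite{warren}. Where return jumps matter, the convexity condition (H3) has to be verified. Eqs.~\ref{conv}, \ref{refined} and \ref{Gamma} can be tested with the second and fourth moments which ageing simulations already record.

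\end{document}
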